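# A one-page proof that Hajłasz–Sobolev functions have a limit at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agarwal and Vähäkangas proved that a quasicontinuous function in $\dot M^{s,p}(X)$ has a limit at infinity outside a set that is thin in the sense of capacity, provided $sp$ is below the reverse doubling exponent. We give a short, self-contained proof for all $0<s\le1$ and $0<p<\infty$. It evaluates the function at one well-chosen point of each annulus. It quotes no lemma and does not use the doubling hypothesis of the original theorem. The same device gives short proofs of the companion theorems.

## 1. The theorem

We use the definitions of [AV]. Let $(X,d)$ be an unbounded metric space with a complete Borel measure $\mu$ that is positive and finite on open balls. Assume *reverse doubling*: there are $\kappa>1$, $0<c_R<1$ and $\sigma,c_\sigma>0$ such that

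$$
\mu(B(x,r))\le c_R\,\mu(B(x,\kappa r)),\qquad
\frac{\mu(B(x,r))}{\mu(B(x,R))}\le c_\sigma\Big(\frac rR\Big)^{\sigma}
$$

for all $x\in X$ and $0<r<R$. In [AV] the measure is also *doubling*, that is, $\mu(B(x,2r))\le c_\mu\,\mu(B(x,r))$. We assume this only in Section 4.

**Annuli.** Given a base point $O\in X$, write $|x|=d(x,O)$. For integers $j\ge1$ and real $\Lambda\ge1$, put

$$
A_j=\{\kappa^j\le|x|<\kappa^{j+1}\},\qquad
\Lambda A_j=\{\kappa^j/\Lambda\le|x|<\Lambda\kappa^{j+1}\}.
$$

Reverse doubling gives

$$
\mu(A_j)\ge(1-c_R)\,\mu(B(O,\kappa^{j+1}))\ge\frac{(1-c_R)\,\mu(B(O,1))}{c_\sigma}\,\kappa^{j\sigma}.\tag{1}
$$

It also shows that points have measure zero, so the annuli have positive diameter.

**Functions.** Throughout, $0<s\le1$ and $0<p<\infty$. Let $u:X\to[-\infty,\infty]$ be measurable and finite almost everywhere. A measurable $g:X\to[0,\infty]$ is an *$s$-gradient* of $u$ if

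$$
|u(x)-u(y)|\le d(x,y)^s\,\big(g(x)+g(y)\big)\tag{2}
$$

for all $x,y$ outside a null set. We write $u\in\dot M^{s,p}(X)$ if $u$ has an $s$-gradient in $L^p(X)$.

For $Z\subset X$, let $\operatorname{Cap}(Z)=\inf(\|\varphi\|_p+\|h\|_p)^p$, where $\varphi\ge1$ on a neighbourhood of $Z$ and $h$ is an $s$-gradient of $\varphi$. The function $u$ is *quasicontinuous* if there are sets $Z$ with $\operatorname{Cap}(Z)$ arbitrarily small such that $u|_{X\setminus Z}$ is finite and continuous.

The *median* of $u$ on $A_j$ is the real number

$$
m_j=\inf\{a\in\mathbb R:\ \mu(A_j\cap\{u>a\})<\mu(A_j)/2\}.
$$

Letting $a\downarrow m_j$ and $a\uparrow m_j$ shows that both sets

$$
A_j^-=A_j\cap\{u\le m_j\},\qquad A_j^+=A_j\cap\{u\ge m_j\}
$$

have measure at least $\mu(A_j)/2$.

**Thin sets.** For $S\subset F$, with $F$ measurable and $0<\operatorname{diam}F<\infty$, put

$$
\operatorname{cap}_{s,p}(S,F)=\inf\Big\{\frac1{(\operatorname{diam}F)^{sp}}\int_F|v|^p\,d\mu+\int_Fh^p\,d\mu\Big\}.
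$$

The infimum is over all quasicontinuous $v\in\dot M^{s,p}(X)$ with $v\ge1$ on $S$, and all $s$-gradients $h$ of $v$. It is finite, since $v=1$ is allowed. A set $E$ is *$(s,p)$-thin at infinity* if

$$
\lim_{m\to\infty}\sum_{j\ge m}\operatorname{cap}_{s,p}(E\cap A_j,\Lambda A_j)=0\qquad\text{for every }\Lambda>1.
$$

**Theorem 1.** *Let $sp<\sigma$ and let $u\in\dot M^{s,p}(X)$ be quasicontinuous. There is $c\in\mathbb R$ such that, for every base point $O$, we have $m_j\to c$ and there is a set $E$, $(s,p)$-thin at infinity, with*

$$
\lim_{|x|\to\infty,\ x\notin E}u(x)=c.\tag{3}
$$

For doubling $\mu$ this is the main theorem of Agarwal and Vähäkangas [AV, Theorem 7.9], including the description of $c$ in [AV, Lemma 5.3].

## 2. Previous work and what is new

Kline, Koskela and Nguyen [KKN, Theorem 1.1] proved (3) for homogeneous Newton–Sobolev functions on complete Ahlfors $Q$-regular spaces with a $p$-Poincaré inequality, $1\le p<Q$. Agarwal, Koskela and Mohanta [AKM, Theorem 1.1] proved it for fractional Sobolev functions on $\mathbb R^n$ with $sp<n$. Both papers measure the exceptional set by Hausdorff content.

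The capacitary theorem is due to [AV], and theirs is the only earlier proof of it that I know. Since $u$ need not be locally integrable, that proof works with medians. Its components are:

- an estimate for the difference of two medians, by double integration over level sets (Lemmas 3.3 and 5.2);
- convergence of the medians, and a separate comparison of base points (Lemma 5.3);
- a Poincaré-type inequality about the median, by further double integrations and doubling, which gives a capacitary weak-type estimate (Lemma 6.3);
- a summation argument (Theorem 7.7), which uses a lemma quoted from [KKN].

**The simplification.** We replace the median by the value $u(y)$ at one point where $g^p$ is at most its mean. The first three components then reduce to two direct uses of the defining inequality (2). No double integral occurs, and medians enter only to identify $c$.

**Further gains.**

1. Doubling is not needed. For example, Theorem 1 applies with $\sigma=n$ to the non-doubling measure $e^{|x|}dx$ on $\mathbb R^n$, because the ball averages of a convex weight increase with the radius.
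2. The set $E$ is chosen before $\Lambda$, as the definition of thinness requires. In the proof of [AV, Theorem 7.7] it is chosen after $\Lambda$ is fixed, so a further diagonal step is left implicit there.
3. The passage from capacity to Hausdorff content needs neither generalized Lebesgue points nor uniqueness of quasicontinuous representatives (Section 4).

**Credit.** Chaining through points where the gradient is small goes back to Hajłasz's proof of the Sobolev embedding [H1, H2]. From [AKM, AV] we keep the telescoping over annuli, and from [AV] the test functions of the form $|u-\mathrm{const}|/t$. Slowly decaying thresholds are used in [KKN, Lemma 3.1].

## 3. Proof of Theorem 1

Fix an $s$-gradient $g\in L^p(X)$ of $u$. Redefine $g=\infty$ on the null set excluded in (2) and wherever $|u|=\infty$. Then (2) holds whenever $g(x)$ and $g(y)$ are finite.

An integrable function cannot exceed its mean everywhere. Hence every measurable $F$ with $0<\mu(F)<\infty$ contains a point $y$ with

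$$
g(y)^p\,\mu(F)\le\int_Fg^p\,d\mu.\tag{4}
$$

Call such a $y$ a *good point* of $F$. We write $a_j\lesssim b_j$ if $a_j\le Cb_j$ with a finite $C$ independent of $j$.

**Step 1: the constant.** Call a sequence $(y_j)$ in $X$ *tame* if

$$
|y_j|\lesssim\kappa^j\qquad\text{and}\qquad g(y_j)\lesssim\kappa^{-j\sigma/p}.
$$

By the triangle inequality, this notion does not depend on $O$. By (1) and (4), good points of the sets $\Lambda A_j$ form a tame sequence for each fixed $\Lambda$. So do good points $y_j^-$ of $A_j^-$, and good points $y_j^+$ of $A_j^+$.

Put $\delta=\sigma/p-s>0$. By (2), any two tame sequences satisfy

$$
|u(y_j)-u(z_j)|\lesssim\kappa^{-j\delta}.
$$

Taking $z_j=y_{j+1}$ and summing a geometric series shows that $u(y_j)$ converges. Taking an arbitrary tame $(z_j)$ shows that the limit $c$ is the same for all tame sequences. Thus $c$ is independent of $O$, and

$$
|u(y_j)-c|\lesssim\kappa^{-j\delta}\qquad\text{for every tame sequence }(y_j).\tag{5}
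$$

Since $u(y_j^-)\le m_j\le u(y_j^+)$, we also have $m_j\to c$.

**Step 2: the set.** Fix $O$. For $k\ge1$ choose $R_k\ge k$ with $\int_{|x|\ge R_k}g^p\,d\mu\le2^{-k}$, and let

$$
w(r)=1+\#\{k:R_k\le r\}.
$$

Then $w$ is nondecreasing and unbounded, $w(r)\le1+r$, and

$$
\int_Xw(|x|)\,g^p\,d\mu\le\int_Xg^p\,d\mu+\sum_{k\ge1}2^{-k}<\infty.\tag{6}
$$

Put

$$
t_j=w(j)^{-1/p},\qquad E=\bigcup_{j\ge1}\{x\in A_j:\ |u(x)-c|>2t_j\}.
$$

Since $t_j\to0$, the limit (3) holds.

**Step 3: thinness.** Fix $\Lambda>1$ and let $y_j$ be a good point of $F_j=\Lambda A_j$. By (5) and the bound $t_j\ge(1+j)^{-1/p}$, all large $j$ satisfy

$$
|u(y_j)-c|\le t_j\qquad\text{and}\qquad \kappa^j/\Lambda\ge j.
$$

For such $j$, the function $v=|u-u(y_j)|/t_j$ is at least $1$ on $E\cap A_j$. It is quasicontinuous and has the $s$-gradient $g/t_j\in L^p(X)$. By (2),

$$
v(x)\le t_j^{-1}(\operatorname{diam}F_j)^s\,\big(g(x)+g(y_j)\big)\qquad\text{for a.e. }x\in F_j.
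$$

We use $(a+b)^p\le2^p(a^p+b^p)$, then (4) and the fact that $t_j^{-p}=w(j)\le w(|x|)$ on $F_j$. This gives

$$
\begin{aligned}
\operatorname{cap}_{s,p}(E\cap A_j,F_j)
&\le t_j^{-p}\Big((2^p+1)\int_{F_j}g^p\,d\mu+2^p\,g(y_j)^p\mu(F_j)\Big)\\
&\le(2^{p+1}+1)\int_{F_j}w(|x|)\,g^p\,d\mu.
\end{aligned}\tag{7}
$$

Each point lies in at most $2+2\log_\kappa\Lambda$ of the sets $F_j$. By (6), the right side of (7) is therefore summable in $j$. Hence $E$ is $(s,p)$-thin at infinity. ∎

## 4. The companion theorems

The proof of Theorem 1 is complete. We now show that good points also give the other main results of [AV] on Hajłasz–Sobolev functions. In this section $\mu$ is doubling, and there is no restriction on $sp$.

**Theorem 2** ([AV, Theorems 7.7 and 7.10]). *Let $u\in\dot M^{s,p}(X)$ be quasicontinuous and fix $O$. If $m_j\to c\in\mathbb R$, then (3) holds for some $E$ that is $(s,p)$-thin at infinity. If $u\in L^p(X)$, the hypothesis holds with $c=0$.*

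*Proof.* Take $g$, $y_j^\pm$, $w$ and $t_j$ as in Section 3. Their construction did not use $sp<\sigma$. Put

$$
E=\bigcup_{j\ge1}\{x\in A_j:\ |u(x)-m_j|>t_j\},
$$

so that (3) holds. Fix $\Lambda>1$ and let $F_j=\Lambda A_j$. Since $u(y_j^-)\le m_j\le u(y_j^+)$, inequality (2) gives

$$
|u(x)-m_j|\le(\operatorname{diam}F_j)^s\big(g(x)+\max_\pm g(y_j^\pm)\big)\qquad\text{for a.e. }x\in F_j.
$$

Doubling and the first inequality in (1) give $\mu(F_j)\lesssim\mu(A_j^\pm)$. Hence $g(y_j^\pm)^p\mu(F_j)\lesssim\int_{F_j}g^p\,d\mu$ by (4). Testing with $v=|u-m_j|/t_j$ as in (7), we get

$$
\operatorname{cap}_{s,p}(E\cap A_j,F_j)\lesssim\int_{F_j}w(|x|)\,g^p\,d\mu
$$

for large $j$. This is summable as before.

Finally, $|u|\ge|m_j|$ on one of the sets $A_j^\pm$. If $u\in L^p(X)$, then $|m_j|^p\le2\|u\|_p^p/\mu(A_j)$, which tends to $0$ by (1). ∎

The *Hausdorff content of codimension $q$* is

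$$
\mathcal H^q_\rho(S)=\inf\Big\{\sum_i\frac{\mu(B(x_i,r_i))}{r_i^q}:\ S\subset\bigcup_iB(x_i,r_i),\ 0<r_i\le\rho\Big\},
$$

where the covers are finite or countable. We use the standard $5r$-covering lemma [BB, Lemma 1.7]: a family of balls of bounded radii has a disjoint subfamily whose fivefold enlargements cover the union of the family.

**Theorem 3.** *Let $0<\alpha<sp$. There is $C=C(s,p,\alpha,\kappa,c_\mu)$ such that*

$$
\kappa^{-j\alpha}\,\mathcal H^{sp-\alpha}_{\kappa^{j+1}}(S)\le C\operatorname{cap}_{s,p}(S,2A_j)\qquad\text{for all }j\ge1\text{ and }S\subset A_j.
$$

*Consequently, every set $E$ that is $(s,p)$-thin at infinity satisfies*

$$
\sum_{j\ge1}\kappa^{-j\alpha}\,\mathcal H^{sp-\alpha}_{\kappa^{j+1}}(E\cap A_j)<\infty.
$$

The consequence is [AV, Theorem 8.4], without its hypothesis $sp\le\sigma$. Together with Theorem 1 it gives [AV, Theorem 8.5]. In the proof, adding a function of small norm is the usual way of showing that a capacity is outer. The comparison of series and the covering step go back to Heinonen and Koskela [HK] and are also used in [AV].

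*Proof.* Put $F=2A_j$ and $R=\kappa^j/5$. Then $B(x,R)\subset F$ for $x\in S$, and $\operatorname{diam}F\le20\kappa R$. Let $(v,h)$ be a competitor for $\operatorname{cap}_{s,p}(S,F)$ with $v,h\in L^p(F)$, and let $\eta>0$.

By the definition of quasicontinuity, there are an open set $U$ and a function $\varphi$ with $s$-gradient $h_\varphi$ such that

$$
v|_{X\setminus U}\text{ is continuous},\qquad \varphi\ge1\text{ on }U,\qquad \int_X(|\varphi|^p+h_\varphi^p)\,d\mu<\eta.
$$

The set $U\cup\{v>1/2\}$ is open and contains $S$. On this set the function $f=2|v|+|\varphi|$ is at least $1$. The function

$$
\gamma=2h+h_\varphi+R^{-s}f
$$

is an $s$-gradient of $f$, lies in $L^p(F)$, and satisfies $f\le R^s\gamma$. As before, set $\gamma=\infty$ on the exceptional null set.

Fix $x\in S$. For $k\ge0$, let $r_k=2^{-k}R$ and let $a_k^p$ be the mean of $\gamma^p$ over $B(x,r_k)$. As in (4), choose $y_k\in B(x,r_k)$ with $\gamma(y_k)\le a_k$. Since $y_k\to x$, we have $f(y_k)\ge1$ for large $k$. Also $d(y_k,y_{k+1})\le3r_{k+1}$, so

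$$
\begin{aligned}
1&\le f(y_0)+\sum_{k\ge0}|f(y_{k+1})-f(y_k)|\\
&\le r_0^sa_0+3\sum_{k\ge0}r_{k+1}^s(a_k+a_{k+1})\ \le\ 7\sum_{k\ge0}r_k^sa_k.
\end{aligned}
$$

With $\theta=(1-2^{-\alpha/p})/7$, it follows that $r_k^sa_k\ge\theta\,2^{-k\alpha/p}$ for some $k$. Thus each $x\in S$ is the centre of a ball $B\subset F$, of radius $r\le R$, with

$$
R^{-\alpha}\,\frac{\mu(B)}{r^{sp-\alpha}}\le\theta^{-p}\int_B\gamma^p\,d\mu.
$$

Apply the covering lemma to these balls. The disjoint subfamily is countable because $\mu(F)<\infty$. The enlarged balls have radii at most $\kappa^j$ and satisfy $\mu(5B)\le c_\mu^3\,\mu(B)$. Therefore

$$
\begin{aligned}
R^{-\alpha}\,\mathcal H^{sp-\alpha}_{\kappa^{j+1}}(S)
&\le c_\mu^3\,\theta^{-p}\int_F\gamma^p\,d\mu\\
&\le C\Big(R^{-sp}\int_F|v|^p\,d\mu+\int_Fh^p\,d\mu+(1+R^{-sp})\,\eta\Big).
\end{aligned}
$$

Let $\eta\to0$, use $\operatorname{diam}F\le20\kappa R$, and take the infimum over $(v,h)$. The consequence follows by summing over $j$. ∎
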